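\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\rev}{\mathrm{REV}}
\newcommand{\srev}{\mathrm{SREV}}
\newcommand{\brev}{\mathrm{BREV}}
\newcommand{\best}{\rho_{\mathrm{best}}}
\newcommand{\bun}{\rho_{\mathrm{bun}}}
\newcommand{\E}{\mathbf E}
\newcommand{\dd}{\,\mathrm d}

\title{Simple Pricing of Identically Distributed Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers several goods to an additive buyer whose values are independent and identically distributed. We study how much she can lose by pricing them simply. The optimal revenue is at most $1.85$ times the revenue from the better of separate selling and pure bundling, and it can exceed $1.3$ times that revenue. The previous bounds were $2.15$ and $1.1877$. For pure bundling alone, we lower the upper bound from $2.5$ to $2.42$. We also show that the worst-case ratio for bundling is strictly larger than Kupfer's constant, which is the exact ratio when the benchmark is separate selling. The exact values of the two ratios remain open.
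\end{abstract}

\section{Introduction}

Optimal mechanisms for several goods are complicated. Even with one buyer and independent values, the seller may need a continuum of lotteries \citep{DDT}. In practice she is more likely to post a price for each good or one price for the entire collection. How much revenue does she give up by doing so?

We consider the case in which the buyer's values are independent draws from one distribution. For a fixed distribution with finite mean, pure bundling extracts almost all the surplus as the number of goods grows \citep{Armstrong,BB}. This limit is uninformative when the catalog is large but each buyer wants only a few of its items. We therefore look for guarantees that hold for every distribution and every number of goods. We impose no regularity assumption, and we allow the benchmark mechanism to use lotteries.

Two cases explain why the seller might expect to lose little. If each good is worth either zero or one, separate selling extracts the whole surplus. If the buyer's total value is nearly deterministic, bundling extracts nearly all of it. The difficult distributions lie between these cases. Several item prices are about equally profitable, and the total value is still dispersed. The seller can then gain by charging a high price per good to light buyers and offering heavy buyers a low price in exchange for a fee.

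We obtain three results. First, such a menu can earn $30\%$ more than both simple rules, which is impossible with two goods. Second, the distributions on $\{0,1\}$, which are the worst case for bundling relative to separate selling, are not the worst case relative to the optimal mechanism. Third, the optimal revenue is at most $1.85$ times the revenue from the better simple rule, and at most $2.42$ times the revenue from bundling. These results improve both ends of the known range for each of the two ratios, but they do not determine either ratio.

The upper bounds come from a new estimate of the buyer's information rent. We lower a ceiling on his values and redraw each value when the ceiling reaches it. Adding up the utility that he loses along the way accounts for his rent on all the goods, and not only on his favorite one.

\paragraph{Related literature.}
\citet{HN} initiate the worst-case comparison of separate selling and bundling with the optimal mechanism. \citet{LY} prove that bundling earns a constant fraction of the optimal revenue when the goods are i.i.d. \citet{Kupfer} shows that, for such goods, the worst-case ratio of the separate-selling revenue to the bundling revenue is $\kappa\approx1.7867$.

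For independent goods that need not be identically distributed, \citet{BILW} show that the better simple rule loses a factor of at most $6$. \citet{MS} reduce this factor to $5.2$, \citet{Huang} to $2.645$, and \citet{GH} to $2.5$. The last paper also gives a lower bound of $2.19$.

The closest work is that of \citet{GH}. For i.i.d.\ goods, they prove upper bounds of $2.15$ for the better simple rule and $2.5$ for bundling. The corresponding lower bounds were $1.1877$, from a two-good example of \citet{MS}, and $\kappa$. We take two ideas from \citet{GH}. One is to split each value at a cap and charge the lower part to the revenue from separate selling. The other is to control the upper part through pointwise and exponentially weighted bounds on the tail of the distribution. Their revenue bound, like that of \citet{CDW}, singles out the buyer's favorite good. We replace that step by Lemma~\ref{le:rent}.

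\section{Environment}

There are $k\geqslant2$ goods and one buyer. His values $X_1,\dots,X_k$ are nonnegative and i.i.d., and his value for a set of goods is the sum of their values. We write $X=(X_1,\dots,X_k)$ and $S=X_1+\dots+X_k$. Let
\[
G(y)=\Pr(X_1>y),\qquad \nu(y)=kG(y),
\]
so that $\nu(y)$ is the expected number of goods worth more than $y$. For a random variable $Y$ and an event $A$, we write $\E[Y;A]$ for $\E[Y\mathbf 1_A]$.

\subsubsection*{Mechanisms}
A \emph{mechanism} consists of Borel functions $a:\mathbf R_+^k\to[0,1]^k$ and $\pi:\mathbf R_+^k\to\mathbf R$, which give the allocation probabilities and the payment. The buyer's utility is $u(x)=x\cdot a(x)-\pi(x)$. We require that $u(x)\geqslant0$ and $u(x)\geqslant x\cdot a(x')-\pi(x')$ for all $x,x'$. By the usual envelope argument, $a_i$ is nondecreasing in $x_i$ and
\begin{equation}\label{eq:env}
u(x)=u(0,x_{-i})+\int_0^{x_i}a_i(y,x_{-i})\dd y .
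\end{equation}
The \emph{optimal revenue} $\rev$ is the supremum of $\E\pi(X)$ over mechanisms. The incentive constraint of type $0$ gives $\pi(x)\geqslant\pi(0)$. Raising all payments by $-\pi(0)$ preserves the constraints, so we may assume that $\pi\geqslant0$.

\subsubsection*{Simple pricing}
The revenues from \emph{separate selling} and from \emph{bundling} are
\[
\srev=k\sup_{t\geqslant0}t\Pr(X_1\geqslant t),\qquad
\brev=\sup_{t\geqslant0}t\Pr(S\geqslant t).
\]
Let $N$ be a Poisson variable whose mean $\lambda\approx2.655$ satisfies $2\Pr(N\geqslant2)=3\Pr(N\geqslant3)$. Define
\begin{equation}\label{eq:kappa}
\beta=\max_{j\geqslant1}j\Pr(N\geqslant j)\approx1.486,\qquad \kappa=\lambda/\beta<1.787 .
\end{equation}
\citet[Theorem~1]{Kupfer} proves that $\srev\leqslant\kappa\,\brev$ for every $k$ and every distribution. The constant is approached by distributions on $\{0,1\}$.

Bounds on the two simple revenues limit the number of valuable goods. We use two pairs, each consisting of a constant $R$ and a function $\zeta$:
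\[
\text{(A)}\quad R=1,\ \ \zeta(y)=y;\qquad\quad
\text{(B)}\quad R=1.787,\ \ \zeta(y)=\max(y/R,\;y-0.62).
\]

\begin{claim}\label{cl:tail}
Assume that $\max(\srev,\brev)\leqslant1$ in case (A), and that $\brev\leqslant1$ in case (B). Then $\srev\leqslant R$, and $\nu(y)\leqslant1/\zeta(y)$ for every $y>0$.
\end{claim}

\begin{proof}
The bound $\srev\leqslant R$ is an assumption in case (A) and follows from Kupfer's theorem in case (B). It implies that $\nu(y)\leqslant R/y$. It remains to consider case (B) with $y-0.62>y/R$ and $\nu=\nu(y)>0$. Then $y>1.4$, so $\nu<1.3$. The bundle price $y$ earns at least $y(1-e^{-\nu})$. Hence
\[
y\leqslant\frac1{1-e^{-\nu}}\leqslant\frac1\nu+\frac12+\frac\nu{12}\leqslant\frac1\nu+0.62 .\qedhere
\]
\end{proof}

\subsubsection*{The worst-case ratios}
We study
\[
\best=\sup\frac{\rev}{\max(\srev,\brev)}\qquad\text{and}\qquad\bun=\sup\frac{\rev}{\brev},
\]
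where the suprema range over all $k$ and all distributions with $0<\brev<\infty$.

\section{Main results}

We begin with two lower bounds. In both examples there are many goods, and the buyer is unlikely to want any particular one.

\begin{theorem}[Lower bound for the better simple rule]\label{th:lower}
\[
\best\geqslant\frac53-\frac{259}{36e^3}>1.308 .
\]
\end{theorem}

In the example, a good is worth $0$, $1$, $2$ or $3$, and the three positive prices are equally profitable. The buyer chooses between paying $3$ per good and paying a fee of $4$ plus $1$ per good. No lotteries are needed. With two i.i.d.\ goods, $\rev<1.279\,\srev$ \citep{GH}, so the worst case requires more than two goods.

For distributions on $\{0,1\}$, separate selling is optimal. Thus $\bun\geqslant\kappa$, and it is natural to guess that equality holds. Our second result shows that it does not.

\begin{theorem}[Lower bound for bundling]\label{th:kappa}
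$\bun>\kappa$.
\end{theorem}

We add a few very small values to Kupfer's example. A seller who bundles benefits from them only when they add up to a full unit. A seller who offers the bundle alongside item prices benefits whenever the buyer is just indifferent between the two options on the goods of value one. Both events are rare, but the first is much rarer.

We next show that the loss from simple pricing is smaller than the earlier bounds allow.

\begin{theorem}[Upper bounds]\label{th:upper}
For every number of i.i.d.\ goods,
\[
\rev\leqslant1.85\,\max(\srev,\brev)\qquad\text{and}\qquad\rev\leqslant2.42\,\brev .
\]
\end{theorem}

To see the idea, consider the sale of one good and hold the other values fixed. A low price creates surplus, but it also leaves rent to buyers with higher values. When the other values are low, many types can imitate this buyer, and the rent is expensive. A low price can therefore beat separate selling only when some other value is high. This limits the seller's gain to a fraction of the surplus above a cap. That surplus cannot be large, since otherwise bundling would be more profitable.

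\section{Discussions}

\subsection{Rent on goods other than the favorite}
Suppose that $k$ is large. Fix one good, and let $q$ be the expected number of goods whose value would exceed the highest of the other values. Counting only the rent on the favorite good charges the seller approximately $\min(\nu(y),q)$ for allocating at value $y$. Lemma~\ref{le:rent} charges her approximately $e^{\min(\nu(y),q)}-1$. The average of this larger charge over the other values is $\nu(y)$, which is exactly the charge when the goods are sold separately. Thus the lemma loses no rent on average.

\subsection{The remaining gaps}
Our results give $1.308<\best\leqslant1.85$ and $\kappa<\bun\leqslant2.42$. We do not expect the upper bounds to be tight. Their proof compares $S$ with a variable for which every price above one earns the same revenue, and the total value need not resemble such a variable. The margin in Theorem~\ref{th:kappa} is extremely small. The theorem rules out $\kappa$ as the exact answer, but $\bun$ may still be numerically very close to $\kappa$.

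\section{Proofs}

\subsection{Preliminaries}
In this subsection the values are bounded. Let $v(q)=\inf\{y\geqslant0:G(y)\leqslant q\}$. We write $X_i=v(Q_i)$, where the $Q_i$ are independent and uniform on $[0,1]$. Then $X_i>y$ if and only if $Q_i<G(y)$. Let $\sigma_i=\min_{j\ne i}Q_j$, and let $\sigma$ be a variable with the same law. Its density at $s$ is $(k-1)(1-s)^{k-2}$. Define
\[
W(g,\sigma)=(1-g)\Bigl(\bigl(1-\min(g,\sigma)\bigr)^{-k}-1\Bigr)\geqslant0 .
\]
For $s<1$ we have
\begin{equation}\label{eq:moment}
\E\bigl[(1-\sigma)^{-k};\sigma<s\bigr]=\frac{(k-1)s}{1-s}.
\end{equation}
Together with $\Pr(\sigma\geqslant g)=(1-g)^{k-1}$, this gives
\begin{equation}\label{eq:mean}
\E W(g,\sigma)=kg\qquad\text{for }0\leqslant g<1 .
\end{equation}

\begin{lemma}\label{le:rent}
Every mechanism satisfies
\[
\E u(X)\geqslant\frac1k\sum_{i=1}^k\E\int_0^\infty a_i(y,X_{-i})\,W(G(y),\sigma_i)\dd y .
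\]
\end{lemma}

\begin{proof}
Write $x_j=v(q_j)$, and let
\[
U(s)=(1-s)^{-k}\int_{[s,1]^k}u(x)\dd q
\]
be the expected utility conditional on all quantiles being at least $s$. Splitting the integral according to the smallest coordinate shows that $U$ is locally absolutely continuous on $[0,1)$. For almost every $s$,
\[
-U'(s)=(1-s)^{-k}\sum_i\int_{[s,1]^{k-1}}\left(u(v(s),x_{-i})-\frac1{1-s}\int_s^1u(v(q_i),x_{-i})\dd q_i\right)\dd q_{-i}.
\]
By \eqref{eq:env}, the expression in parentheses equals
\[
\int_0^\infty a_i(y,x_{-i})\,\mathbf 1_{\{s<G(y)\}}\,\frac{1-G(y)}{1-s}\dd y\;\geqslant0 .
\]
Since $U\geqslant0$, we have $\E u(X)=U(0)\geqslant\int_0^1-U'(s)\dd s$. We exchange the order of integration. The condition $q_{-i}\in[s,1]^{k-1}$ means that $s\leqslant\sigma_i$, and
\[
(1-g)\int_0^{\min(g,\sigma_i)}(1-s)^{-k-1}\dd s=\frac{W(g,\sigma_i)}k .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}
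Let each good be worth $1$, $2$ and $3$ with probabilities $3/k$, $1/k$ and $2/k$, and zero otherwise. Then $\srev=6$. Let $N_j$ be the number of goods worth $j$. As $k\to\infty$, the vector $(N_1,N_2,N_3)$ converges in law to independent Poisson variables with means $3$, $1$ and $2$. Its second moments are bounded.

We first consider bundling. In the limit, $\Pr(S=n)=e^{-6}c_n$, where $\sum_nc_nz^n=\exp(3z+z^2+2z^3)$. Differentiation gives $nc_n=3c_{n-1}+2c_{n-2}+6c_{n-3}$, with $c_0=1$ and $c_n=0$ for $n<0$. This recursion yields the following strict upper bounds:
\[
\begin{array}{c|cccccccc}
n&7&8&9&10&11&12&13&14\\\hline
\Pr(S\geqslant n)&0.812&0.742&0.666&0.586&0.505&0.427&0.354&0.288
\end{array}
\]
They also hold for all large $k$, and then every integer price $n\leqslant20$ earns at most $6$. For every $k$, the mean of $S$ is $11$ and its variance is at most $25$. By Chebyshev's inequality, a price $n\geqslant21$ earns at most $25n/(n-11)^2<6$. Hence $\brev\leqslant6$ for large $k$.

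Now let the buyer either pay $3$ per good, or pay a fee of $4$ and then $1$ per good. His utility is zero under the first option and $N_2+2N_3-4$ under the second. It is optimal for him to pay $4+N_1+N_2+N_3$ when $N_2+2N_3\geqslant4$, and to pay $3N_3$ otherwise. The revenue converges to
\[
10-\E\bigl[7+N_2-2N_3;\ N_2+2N_3\leqslant3\bigr]
=10-e^{-3}\Bigl(7+8+\frac92+\frac{10}6+2(5+6)\Bigr)=10-\frac{259}{6e^3}.
\]
Dividing by $6$ proves the theorem.\qed

\subsection{Proof of Theorem~\ref{th:kappa}}
Fix a large integer $m$ and let $n=2m$. Each good is worth $1$ with probability $\lambda/k$, worth $1/n$ with probability $40/k$, and worth zero otherwise. As $k\to\infty$, the numbers of goods of the two kinds converge in law to independent Poisson variables $N$ and $A$ with means $\lambda$ and $40$. The total value lies on a fixed lattice and has a bounded second moment, so $\brev$ converges to the bundling revenue of $S=N+A/n$. The revenue of the menu below converges as well. It therefore suffices to prove the strict inequality in the limit.

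\emph{Bundling.} A price below one earns less than $\beta$. Consider a price $j+x$, where $j\geqslant1$ is an integer, $x=i/n$, and $0\leqslant i<n$. Let $\gamma=\Pr(A\geqslant i)$. By \eqref{eq:kappa},
\[
(j+x)\Pr(S\geqslant j+x,\ A<n)\leqslant(j+x)\Bigl(\gamma\frac\beta j+(1-\gamma)\frac\beta{j+1}\Bigr)=\beta\,\frac{(j+x)(j+\gamma)}{j(j+1)} .
\]
This is at most $\beta$ whenever $x+\gamma+x\gamma\leqslant1$, that is, whenever $\gamma\leqslant(n-i)/(n+i)$. For large $n$, this condition holds for every $i$:
\begin{itemize}
\item For $i=0$ it is an equality.
\item For $1\leqslant i\leqslant\sqrt n$, we have $\gamma\leqslant1-e^{-40}$, while $(n-i)/(n+i)$ tends to one uniformly.
\item For $\sqrt n<i<n$, we have $\gamma\leqslant\Pr(A>\sqrt n)=o(1/n)$, while $(n-i)/(n+i)\geqslant1/(2n)$.
\end{itemize}
At any price, the event $A\geqslant n$ contributes at most
\[
\E[S;A\geqslant n]=\lambda\Pr(A\geqslant n)+\frac{40}n\Pr(A\geqslant n-1).
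\]
Since $\Pr(A\geqslant l)\leqslant40^l/l!$ for every $l$, we obtain
\begin{equation}\label{eq:brev}
\kappa\,\brev\leqslant\lambda+\kappa(\lambda+1)\frac{40^{2m}}{(2m)!}.
\end{equation}

\emph{A better menu.} Offer each good at price $1$ and the bundle at price $m+20/n$. The buyer takes the bundle if $S\geqslant m+20/n$, and otherwise buys the $N$ goods of value one. He always pays at least $\min(N,m)$, and he pays an additional $20/n$ if $N=m$ and $A\geqslant20$. Chebyshev's inequality gives $\Pr(A\geqslant20)\geqslant0.9$. Since $\lambda<3$, for large $m$ we also have
\[
\E(N-m)^+\leqslant\Pr(N=m)\sum_{l\geqslant1}l\,(\lambda/m)^l\leqslant\frac3m\Pr(N=m).
\]
The revenue is therefore at least
\[
\lambda+\Bigl(\frac9m-\frac3m\Bigr)\Pr(N=m)=\lambda+\frac{6e^{-\lambda}\lambda^m}{m\cdot m!}.
\]
Because $(2m)!\geqslant m!\,m^m$, this exceeds the right-hand side of \eqref{eq:brev} for large $m$.\qed

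\subsection{Upper bound on the optimal revenue}
Throughout this subsection we assume the hypothesis of Claim~\ref{cl:tail}, in case (A) or in case (B). We also assume that the values are bounded and that $\E S>R$. Choose the cap $\tau$ so that
\[
\int_0^\tau\nu(y)\dd y=R .
\]
Since $\nu\leqslant k$, we have $\tau\geqslant R/k$. Since $y\nu(y)\leqslant R$, it follows that $G(y)<1$ for $y>\tau$.

We first bound the revenue in excess of $R$.

\begin{claim}\label{cl:cap}
There is $s\in[0,1)$ such that
\[
\rev\leqslant R+\int_\tau^\infty\E\bigl[\nu(y)-W(G(y),\sigma);\ \sigma<s\bigr]\dd y .
\]
\end{claim}

\begin{proof}
By Lemma~\ref{le:rent}, the revenue of a mechanism is at most
\[
\frac1k\sum_i\E\Bigl[kX_ia_i(X)-\int_0^\infty a_i(y,X_{-i})W(G(y),\sigma_i)\dd y\Bigr].
\]
Condition on $Q_{-i}$. The function $a_i(\cdot,X_{-i})$ is a mixture of zero and of indicators of half-lines. For a half-line with endpoint $t$, the conditional expectation of the bracket is at most
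\begin{equation}\label{eq:line}
kt\Pr(X_1\geqslant t)+\int_t^\infty\bigl(\nu(y)-W(G(y),\sigma_i)\bigr)\dd y .
\end{equation}
Let $D(\sigma)=\int_\tau^\infty\bigl(\nu(y)-W(G(y),\sigma)\bigr)\dd y$. We show that \eqref{eq:line} is at most $R+D(\sigma_i)^+$.

If $t<\tau$, the first term is at most $\int_0^t\nu(y)\dd y$. Since $W\geqslant0$, the whole expression is at most $R+D(\sigma_i)$.

If $t\geqslant\tau$, the first term is at most $\srev\leqslant R$. The function $g\mapsto kg-W(g,\sigma_i)$ is nonpositive for $g\leqslant\sigma_i$, because $(1-g)^{1-k}\geqslant1+(k-1)g$. It is increasing for $g\geqslant\sigma_i$. As $y$ increases, the integrand is therefore first nonnegative and then nonpositive. Hence the integral is at most $D(\sigma_i)^+$.

It follows that $\rev\leqslant R+\E D(\sigma)^+$. The function $D$ is nonincreasing, and $\E D(\sigma)=0$ by \eqref{eq:mean}. Thus $\E D(\sigma)^+=\E[D(\sigma);\sigma<s]$ for some $s<1$.
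\end{proof}

We next replace the unknown cutoff $s$ by four explicit possibilities. For $P\in[0,1]$ and $b>1$, let $\Delta(P,b)=\log b-(b-1)(1-P)$, and define the continuous function
\[
T_{P,b}(\mu)=\begin{cases}(1-P)(e^\mu-1-\mu),&0\leqslant\mu\leqslant\log b,\\ P\mu-\Delta(P,b),&\mu\geqslant\log b.\end{cases}
\]
We use the following four pairs $(P_j,b_j)$, with $\Delta_j=\Delta(P_j,b_j)$ and $z_j=1/\log b_j$. Decimals are rounded.
\[
\begin{array}{c|cccc}
j&0&1&2&3\\\hline
P_j&0&1-\frac32\log\frac32&1-\frac12\log2&1\\
b_j&4/3&4/3&2&4\\
\Delta_j&-0.04565&0.08495&0.34657&1.38629\\
z_j&3.47606&3.47606&1.44270&0.72135
\end{array}
\]
Let $K_j(z)=zT_{P_j,b_j}(1/z)\geqslant0$. Explicitly,
\[
K_j(z)=\begin{cases}P_j-\Delta_jz,&z\leqslant z_j,\\(1-P_j)\,\eta(z),&z\geqslant z_j,\end{cases}
\qquad\text{where}\quad\eta(z)=\sum_{n\geqslant1}\frac{z^{-n}}{(n+1)!}.
\]

\begin{claim}\label{cl:kernel}
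We have $\rev\leqslant R+\max_{0\leqslant j\leqslant3}J_j$, where
\[
J_j=\int_\tau^\infty K_j\bigl(\zeta(y-R/k)\bigr)\,\nu(y)\dd y .
\]
\end{claim}

\begin{proof}
Take $s$ from Claim~\ref{cl:cap}. Let $p=-(k-1)\log(1-s)$ and $P=1-e^{-p}=\Pr(\sigma<s)$. Define
\[
h(\mu)=\int_0^p\bigl(\mu+1-e^{\min(q,\mu)}\bigr)e^{-q}\dd q
=\begin{cases}(1-P)(e^\mu-1-\mu),&\mu\leqslant p,\\(\mu+1)P-p,&\mu\geqslant p.\end{cases}
\]
This function is convex, it vanishes at zero, and it is everywhere at least $(\mu+1)P-p$.

\emph{Step 1: removing the dependence on $k$.} For $0<g<1$, let $\mu=kg/(1-g)$, so that $(1-g)^{-1}=1+\mu/k$. By \eqref{eq:moment} and \eqref{eq:mean},
\[
\E[kg-W(g,\sigma);\sigma<s]=kg\,\frac{H(\mu)}\mu,
\]
where
\[
H(\mu)=\begin{cases}(1-P)\bigl((1+\mu/k)^k-1-\mu\bigr),&g\leqslant s,\\(\mu+1)P-(k-1)s/(1-s),&g\geqslant s.\end{cases}
\]
We check that $H\leqslant h$. For $g\geqslant s$, this follows from $(k-1)s/(1-s)\geqslant p$. For $g\leqslant s$ and $\mu\leqslant p$, it follows from $(1+\mu/k)^k\leqslant e^\mu$. On the remaining interval $p\leqslant\mu\leqslant ks/(1-s)$, the function $H$ is convex, $h$ is affine, and the inequality holds at both endpoints.

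\emph{Step 2: using the tail bound.} Let $g=G(y)>0$ with $y>\tau$, and let $z=\zeta(y-R/k)$. The slope of $\zeta$ is at least $1/R$, so Claim~\ref{cl:tail} gives
\[
\frac1\mu=\frac1{\nu(y)}-\frac1k\geqslant\zeta(y)-\frac1k\geqslant z .
\]
Since $h(\mu)/\mu$ is nondecreasing, the integrand in Claim~\ref{cl:cap} is at most $\nu(y)\,z\,h(1/z)$.

\emph{Step 3: removing the dependence on $s$.} For fixed $\mu$, the derivative of $h(\mu)$ with respect to $P$ is $\mu+1-e^{\min(p,\mu)}$, which is nonincreasing. Thus $h(\mu)$ is concave in $P$. Its tangent at $P=1-1/b$ is $T_{P,b}(\mu)$, so $h\leqslant T_{P,b}$ for every $b>1$. We choose $b=4/3$ if $P\leqslant P_1$, choose $b=2$ if $P_1<P\leqslant P_2$, and choose $b=4$ if $P>P_2$.

The values $P_1$ and $P_2$ satisfy $\Delta(P_1,4/3)=\Delta(P_1,2)$ and $\Delta(P_2,2)=\Delta(P_2,4)$. Hence $T_{P_1,4/3}$ is obtained from $T_{P_1,2}$ by replacing a convex arc with its chord, so $T_{P_1,2}\leqslant T_{P_1,4/3}$. Similarly, $T_{P_2,4}\leqslant T_{P_2,2}$. Since $T_{P,b}$ is affine in $P$, the function $h$ is at most a convex combination of the four functions $T_{P_j,b_j}$, with weights that depend only on $P$. The claim follows from Step~2.
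\end{proof}

Finally, we bound $J_j$. When the cap is high we use Claim~\ref{cl:tail}, and when it is low we use the Laplace transform of $S$. Define
\[
E_2(\theta)=\int_1^\infty\frac{e^{-\theta w}}{w^2}\dd w,\qquad
\Lambda(z)=\int_z^\infty\frac{\eta(w)}w\dd w=\sum_{n\geqslant1}\frac{z^{-n}}{n\,(n+1)!},
\]
and
\[
I_j(t)=\int_t^\infty\frac{K_j(\zeta(y))}{\zeta(y)}\dd y .
\]
For given $\theta,t>0$, let $\Psi=-\theta^{-1}\log E_2(\theta)$ and
\begin{align*}
L_k&=e^{\theta R/k}\left(\frac k\theta\bigl(1-E_2(\theta)^{1/k}\bigr)-R\,\frac{1-e^{-\theta(t+R/k)}}{\theta(t+R/k)}\right),\\
L_\infty&=\Psi-R\,\frac{1-e^{-\theta t}}{\theta t}.
\end{align*}

\begin{claim}\label{cl:laplace}
Let $\theta,t,C>0$ and $Z\in[\max(1,z_j),\infty]$. Assume that $\Psi\geqslant R$ and that
\begin{equation}\label{eq:major}
K_j(\zeta(y))\leqslant Ce^{-\theta y}\quad\text{whenever }y>0\text{ and }\zeta(y)\leqslant Z .
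\end{equation}
Then
\[
J_j\leqslant\max\Bigl(I_j(t),\ \ C\max(L_2,L_\infty)+(1-P_j)\Lambda(Z)\Bigr).
\]
\end{claim}

\begin{proof}
By Claim~\ref{cl:tail}, $\nu(y)\leqslant1/\zeta(y-R/k)$ for $y>\tau$. Hence
\begin{equation}\label{eq:easy}
J_j\leqslant I_j(\tau-R/k),
\end{equation}
which proves the claim if $\tau\geqslant t+R/k$.

Suppose that $\tau<t+R/k$. Since $\brev\leqslant1$, we have $\Pr(S>w)\leqslant\min(1,1/w)$, and so $\E e^{-\theta S}\geqslant E_2(\theta)$. By independence, $\E e^{-\theta X_1}\geqslant E_2(\theta)^{1/k}$. Equivalently,
\[
\int_0^\infty e^{-\theta y}\nu(y)\dd y\leqslant\frac k\theta\bigl(1-E_2(\theta)^{1/k}\bigr).
\]
Both $\nu(y)$ and $e^{-\theta y}$ are nonincreasing, so Chebyshev's integral inequality gives
\[
\int_0^\tau e^{-\theta y}\nu(y)\dd y\geqslant R\,\frac{1-e^{-\theta\tau}}{\theta\tau}.
\]
The right-hand side is decreasing in $\tau$. Subtracting, we obtain
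\[
\int_\tau^\infty e^{-\theta(y-R/k)}\nu(y)\dd y\leqslant L_k .
\]
By \eqref{eq:major}, the part of $J_j$ where $\zeta(y-R/k)\leqslant Z$ is at most $CL_k$. The remaining part is at most $(1-P_j)\Lambda(Z)$, because $\zeta$ has slope one there.

With $x=\theta/k$, and using $\Psi\geqslant R$, we can write
\[
L_k=\int_0^\Psi e^{x(R-w)}\bigl(1-e^{-\theta tw/R}\,\mathbf 1_{\{w\leqslant R\}}\bigr)\dd w .
\]
This is a convex function of $x\in[0,\theta/2]$, and its value at zero is $L_\infty$. Hence $L_k\leqslant\max(L_2,L_\infty)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}
By scaling, it suffices to show that the hypothesis of Claim~\ref{cl:tail} implies $\rev\leqslant1.85$ in case (A) and $\rev\leqslant2.42$ in case (B).

We may assume that the values are bounded. Indeed, truncating them at $n$ preserves the hypothesis. A mechanism with $\pi\geqslant0$ earns at least $\E[\pi(X);\max_iX_i\leqslant n]$ from the truncated values, and this converges to $\E\pi(X)$. We may also assume that $\E S>R$, since $\rev\leqslant\E S$. By Claim~\ref{cl:kernel}, it remains to show that every $J_j$ is at most $0.85$ in case (A) and at most $0.63$ in case (B).

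The integrals $I_j$ are explicit. Let $\Phi_j(z)=\int_z^\infty K_j(w)w^{-1}\dd w$. For $z\leqslant z_j$,
\[
\Phi_j(z)=P_j\log(z_j/z)-\Delta_j(z_j-z)+(1-P_j)\Lambda(z_j),
\]
where $\Lambda(z_0)=\Lambda(z_1)\approx0.15108$ and $\Lambda(z_2)\approx0.39177$. Also, $\Phi_3(z)=0$ for $z\geqslant z_3$. In case (A), $I_j(t)=\Phi_j(t)$. In case (B), with $z^*=0.62/0.787$,
\[
I_j(t)=R\,\Phi_j(t/R)-(R-1)\Phi_j(z^*)\qquad\text{for }t\leqslant Rz^* .
\]
For $j=0$, inequality \eqref{eq:easy} gives $J_0\leqslant R\bigl(-\Delta_0z_0+\Lambda(z_0)\bigr)<0.31R$, which suffices in both cases.

For $j=1,2,3$, we apply Claim~\ref{cl:laplace} with the parameters in the table below. We use the following values of the exponential integral:
\[
\begin{array}{c|ccccc}
\theta&0.3&0.4&0.7&0.8&1.6\\\hline
E_2(\theta)&0.469115&0.389368&0.234947&0.200852&0.063803\\
\Psi&2.5230&2.3581&2.0691&2.0065&1.7200
\end{array}
\]
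In particular, $\Psi\geqslant R$ in every row. The last five columns of the table are upper bounds.
\[
\begin{array}{cc|cccc|cccc|c}
\text{case}&j&t&\theta&C&Z&I_j(t)&L_\infty&L_2&(1-P_j)\Lambda(Z)&J_j\\\hline
\text{A}&1&0.30&0.3&0.420&7&0.783&1.567&1.408&0.045&0.783\\
\text{A}&2&0.26&0.7&0.682&3.6&0.846&1.155&0.989&0.051&0.846\\
\text{A}&3&0.14&1.6&1.011&\infty&0.834&0.825&0.687&0&0.835\\\hline
\text{B}&1&1.10&0.3&0.501&7&0.592&1.002&0.988&0.045&0.592\\
\text{B}&2&0.93&0.4&0.687&7&0.623&0.866&0.875&0.026&0.628\\
\text{B}&3&0.50&0.8&1.001&\infty&0.599&0.534&0.619&0&0.620
\end{array}
\]

We still need to verify \eqref{eq:major}. Where $\zeta(y)\leqslant z_j$, we use the inequality
\[
c-dy\leqslant\frac d\theta\,e^{\theta c/d-1}\,e^{-\theta y}\qquad(d>0),
\]
which is a form of $w\leqslant e^{w-1}$. We apply it after bounding $\zeta(y)$ below by $y-0.62$ in row B1, and by $y/R$ in the other rows. In the order of the table, the resulting coefficients of $e^{-\theta y}$ are at most
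\[
0.4156,\quad0.6817,\quad1.0109,\quad0.5006,\quad0.6865,\quad1.0005 .
\]
Each is less than the corresponding $C$. This completes the verification for $j=3$, since $K_3$ vanishes beyond $z_3$.

For $j=1,2$, consider the interval on which $z_j\leqslant\zeta(y)\leqslant Z$. The function $\zeta$ is affine there, and $\eta$ is log-convex because it is a sum of log-convex functions. Thus $e^{\theta y}K_j(\zeta(y))$ is log-convex, and it suffices to check the two endpoints. The left endpoint is covered by the preceding paragraph. At the right endpoint, its values in rows A1, A2, B1 and B2 are at most $0.373$, $0.658$, $0.449$ and $0.548$, respectively. These are again less than $C$.

Therefore $\rev\leqslant1+0.85$ in case (A), and $\rev\leqslant1.787+0.63<2.42$ in case (B).\qed

\end{document}
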